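# A short proof of the rate of convergence to equilibrium of symmetric simple exclusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ferrari, Galves and Landim on the relaxation of the symmetric simple exclusion process in $\mathbb Z^d$ from an initial measure with polynomially decaying correlations. The weak bound and the $L_q$ bounds all follow from one moment estimate. Besides self-duality, the only dynamical input is a one-line differential inequality for the difference of two particles. No moment assumption on the jump rates is needed.

*Key words:* exclusion process, stirring, duality, convergence to equilibrium.

*Mathematics Subject Classification:* 60K35.

## 1. Introduction

A conservative particle system can forget its initial state only as fast as it transports mass. In infinite volume one therefore expects relaxation at the polynomial rate of the heat equation. Much of what is known concerns systems started in equilibrium, where functional inequalities are available. For other initial measures one needs more structure, and the symmetric simple exclusion process is the basic example that has it.

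In this process, which goes back to Spitzer (1970), each site of $\mathbb Z^d$ holds at most one particle, and sites $x$ and $y$ exchange their contents at rate $p(y-x)$. The extremal invariant measures are the Bernoulli product measures $\nu_\rho$, $0\le\rho\le1$; see Liggett (1985). Write $S(t)$ for the semigroup.

A configuration may contain an arbitrarily large full box around the origin, so $S(t)f(\eta)$ does not in general approach $\nu_\rho f$ uniformly in $\eta$. Ferrari, Galves and Landim (2000) instead drew $\eta$ from a translation-invariant measure $\nu$ with density $\rho$ and polynomially decaying correlations. They proved that, for a cylinder function $f$, both the mean and the mean square of $S(t)f-\nu_\rho f$ are $O(t^{-d/2})$. Their main result is restated below as Theorem 2.1.

In their paper [FGL], the mean is bounded through duality and Liggett's correlation inequality. The mean square takes most of the work, because $S(t)\prod_{x\in A}\eta(x)$ is first compared with a product of one-site expectations for each fixed $\eta$. Exclusion particles are coupled with independent ones, and a sum over successive collisions yields an integral formula for the difference. This formula is then bounded using gradient estimates for the random walk kernel, with an additional estimate in dimension one.

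Here we average over $\eta$ first, and the comparison becomes unnecessary. A product of functions of the form $S(t)\prod_{x\in A}\eta(x)$ is an expectation over independent copies of the dual process. After integration against $\nu$, its distance from the equilibrium value is bounded by a sum over *pairs* of dual particles. For any pair, in the same copy or not, the difference $D_t$ of the two positions satisfies
$$
\frac{d}{dt}\,\mathbb E\cos(\theta\cdot D_t)\;\le\;-2\psi(\theta)\,\mathbb E\cos(\theta\cdot D_t),
$$
where $\psi$ is the characteristic exponent of one particle. The reason is that the cosine does not see an exchange of the two particles, while exclusion only suppresses jumps of $D_t$ to the origin, where the cosine is largest. This gives the moment estimate of Theorem 2.2. Theorem 2.1 follows from the cases of one and two copies. The proof uses no coupling, no gradient estimate and no correlation inequality for $n$ particles, and it is the same in every dimension.

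Several of the ingredients have earlier sources. The reduction to pairs, for one copy, is the one used in [FGL] for the mean. Writing moments through independent copies is a standard device. The inequality above, which we check directly, is the computation behind Liggett's comparison of exclusion and independent particles (Liggett (1985), Proposition VIII.1.7), specialized to the function $\cos(\theta\cdot(x-y))$. We also make a function positive definite by raising its value on the diagonal, as Jara and Landim (2008) do for the indicator that two particles are neighbors. The contribution of this note is to show that these elementary steps suffice for the whole theorem.

Before [FGL], Cancrini and Galves (1995) bounded the mean under exponential mixing, with an extra logarithmic factor. The case $\nu=\nu_\rho$ of the mean square bound is due to Bertini and Zegarlinski (1999), who used a Nash inequality. Exact asymptotics in equilibrium were found by Janvresse, Landim, Quastel and Yau (1999) for zero range processes, and by Gu and Yang (2025) for non-gradient exclusion processes. Landim (2005) proved Gaussian estimates for finitely many exclusion particles. For nearest-neighbor rates and stationary ergodic initial measures with summable two-point correlations, Bertini, Cancrini and Posta (2021) obtained the rate $t^{-\min(d/4,1)}$ in the Ornstein distance. None of these results is used below.

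## 2. Notation and results

Let $p:\mathbb Z^d\to[0,\infty)$ satisfy
$$
p(w)=p(-w),\qquad \sum_w p(w)<\infty .
$$
Assume that $p$ is irreducible, meaning that every point of $\mathbb Z^d$ is a finite sum of vectors $w$ with $p(w)>0$. The value $p(0)$ plays no role and we set it to zero.

Give each unordered pair $\{x,y\}$ an independent Poisson process of marks with rate $p(y-x)$. Put a label on each site, and at every mark of $\{x,y\}$ exchange the labels at $x$ and $y$. This is the *stirring process*. Let $X_t(x)$ be the position at time $t$ of the label that started at $x$. Each label performs a random walk with jump rates $p$, and $X_t$ is almost surely a bijection of $\mathbb Z^d$, whose inverse is found by following the marks backwards in time.

The exclusion process started from $\eta\in\{0,1\}^{\mathbb Z^d}$ is $\eta_t=\eta\circ X_t^{-1}$. Its semigroup is
$$
S(t)f(\eta)=\delta_\eta S(t)f=\mathbb E f(\eta_t),
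$$
where $\mathbb E$ averages over the marks. We write $\nu f$ or $\nu[f]$ for the integral of $f$ against a measure $\nu$.

A cylinder function $f$ depends on a finite set of sites $\Lambda_f$. A probability measure $\nu$ has *$\alpha$-decaying correlations* if, for some finite $K\ge1$,
$$
\big|\nu[fg]-\nu[f]\,\nu[g]\big|\;\le\;K\,\|f\|_\infty\|g\|_\infty\,\operatorname{dist}(\Lambda_f,\Lambda_g)^{-\alpha}
\tag{2.1}
$$
whenever $f$ and $g$ are cylinder functions with $\Lambda_f\cap\Lambda_g=\emptyset$. We use the Euclidean distance; another norm would only change $K$.

**Theorem 2.1** (Ferrari, Galves and Landim). *Suppose that $\nu$ is translation invariant, has density $\rho=\nu[\eta(0)]$, and has $\alpha$-decaying correlations with $\alpha>d$. For every cylinder function $f$ there is a finite constant $c(f)$ such that the following bounds hold for all $t\ge0$.*

*(a) Weak convergence:*
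$$
|\nu S(t)f-\nu_\rho f|\;\le\;c(f)\,(1+t)^{-d/2}.
$$

*(b) Convergence in $L_q$, $1\le q\le2$:*
$$
\int\nu(d\eta)\,|\delta_\eta S(t)f-\nu_\rho f|^q\;\le\;c(f)\,(1+t)^{-dq/4}.
$$

*(c) Convergence in $L_q$, $q\ge2$:*
$$
\int\nu(d\eta)\,|\delta_\eta S(t)f-\nu_\rho f|^q\;\le\;c(f)\,\|f-\nu_\rho f\|_\infty^{q-2}\,(1+t)^{-d/2}.
$$

**Remarks.** The theorem is stated in [FGL] under the additional hypothesis $\sum_w|w|^2p(w)<\infty$. The factor $\|f-\nu_\rho f\|_\infty^{q-2}$ is absorbed there into the constant; we display it so that $c(f)$ does not depend on $q$. In the proof, translation invariance of $\nu$ enters only through the identity $\nu[\eta(x)]=\rho$ for all $x$.

We now recall self-duality. For a finite set $A\subset\mathbb Z^d$ put $f_A(\eta)=\prod_{x\in A}\eta(x)$, with $f_\emptyset=1$. These functions span the cylinder functions, and $\nu_\rho f_A=\rho^{|A|}$. The reflection $s\mapsto t-s$ preserves the law of the marks in $[0,t]$ and turns $X_t$ into $X_t^{-1}$. The two bijections thus have the same law, and
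$$
S(t)f_A(\eta)=\mathbb E\prod_{x\in A}\eta(X_t(x)).
\tag{2.2}
$$

To state the moment estimate, let $\int d\theta$ denote integration against the uniform probability measure on $[-\pi,\pi]^d$, and set
$$
\psi(\theta)=\sum_w p(w)\,[1-\cos(\theta\cdot w)],\qquad
h(t)=\int e^{-2t\psi(\theta)}\,d\theta,\qquad
M=\sum_{z\ne0}|z|^{-\alpha}.
$$
Since $\alpha>d$, we have $1\le M<\infty$. The number $h(t)$ is the probability that a single random walk is at its starting point at time $2t$. The classical bound $h(t)\le C(1+t)^{-d/2}$ is proved in Lemma 3.2 for completeness.

**Theorem 2.2.** *Let $\nu$ be as in Theorem 2.1. Let $A_1,\dots,A_k$ be finite subsets of $\mathbb Z^d$, not necessarily disjoint, and put $n=|A_1|+\dots+|A_k|$. Then for all $t\ge0$,*
$$
\Big|\,\nu\Big[\prod_{r=1}^k S(t)f_{A_r}\Big]-\rho^n\Big|\;\le\;KM\,n(n-1)\,h(t).
$$

**Remarks.** The order $h(t)$ cannot be improved. For $\nu=\nu_\rho$, $k=2$ and $A_1=A_2=\{0\}$, Parseval's identity shows that the left side equals $\rho(1-\rho)h(t)$. The integral formula of [FGL] and its consequences for individual configurations are of independent interest. They are neither used nor reproved here.

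## 3. Proofs

We begin with the estimate for two particles. Define
$$
\Phi(z)=|z|^{-\alpha}\quad(z\ne0),\qquad \Phi(0)=M .
$$
The value at the origin is chosen to make the Fourier transform of $\Phi$ nonnegative:
$$
\widehat\Phi(\theta):=\sum_z\Phi(z)\cos(\theta\cdot z)=\sum_{z\ne0}|z|^{-\alpha}\,[1+\cos(\theta\cdot z)]\;\in\;[0,2M].
\tag{3.1}
$$

**Lemma 3.1.** *Let $D_t$ be the difference of the positions of two labels. Assume that they are either distinct labels of one stirring process, or arbitrary labels of two independent stirring processes. Then for all $t\ge0$,*
$$
\mathbb E\,\Phi(D_t)\le 2M\,h(t).
$$

*Proof.* Fix $\theta$ and put $g(z)=\cos(\theta\cdot z)$. For labels of independent processes, $D_t$ is a random walk with rates $2p$. Since $p$ is even, its generator $L_0$ satisfies
$$
L_0g(z)=2\sum_w p(w)\,[g(z+w)-g(z)]=-2\psi(\theta)\,g(z).
$$

For labels of the same process, $D_t$ is a Markov chain on $\mathbb Z^d\setminus\{0\}$. The marks that move exactly one of the two labels send $z$ to $z+w$ at rate $2p(w)$, for each $w\neq-z$. The marks that exchange the two labels send $z$ to $-z$ at rate $p(z)$. The generator $L$ of this chain therefore satisfies
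$$
Lg(z)=L_0g(z)-2p(z)\,[g(0)-g(z)]+p(z)\,[g(-z)-g(z)]\;\le\;-2\psi(\theta)\,g(z),
$$
because $g(-z)=g(z)\le g(0)$.

In both cases the total jump rate is bounded, so Kolmogorov's equation gives $\frac{d}{dt}\mathbb E g(D_t)\le-2\psi(\theta)\,\mathbb E g(D_t)$. Hence $e^{2t\psi(\theta)}\,\mathbb E g(D_t)$ is nonincreasing in $t$. Its initial value is at most $1$, so
$$
\mathbb E\cos(\theta\cdot D_t)\le e^{-2t\psi(\theta)}.
\tag{3.2}
$$
As $\Phi$ is even and summable, Fourier inversion reads $\Phi(z)=\int\widehat\Phi(\theta)\cos(\theta\cdot z)\,d\theta$. By (3.1) and (3.2),
$$
\mathbb E\,\Phi(D_t)=\int\widehat\Phi(\theta)\,\mathbb E\cos(\theta\cdot D_t)\,d\theta
\;\le\;\int\widehat\Phi(\theta)\,e^{-2t\psi(\theta)}\,d\theta\;\le\;2M\,h(t).
\qquad\square
$$

**Proof of Theorem 2.2.** We may assume $n\ge1$. We first show that for any sites $y_1,\dots,y_n$, with repetitions allowed,
$$
\Big|\,\nu\Big[\prod_{i=1}^n\eta(y_i)\Big]-\rho^n\Big|\;\le\;K\sum_{i<j}\Phi(y_i-y_j).
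\tag{3.3}
$$
Put $a_j=\nu[\prod_{i\le j}\eta(y_i)]$, so that $a_1=\rho$. For $j\ge2$, the difference $a_j-\rho a_{j-1}$ is the covariance of $\eta(y_j)$ and $\prod_{i<j}\eta(y_i)$. Its absolute value is at most $K\max_{i<j}\Phi(y_i-y_j)$. Indeed, this is (2.1) if $y_j\notin\{y_1,\dots,y_{j-1}\}$, and otherwise the absolute value is at most $1\le K\Phi(0)$. Now (3.3) follows from the identity
$$
a_n-\rho^n=\sum_{j=2}^n\rho^{\,n-j}\,(a_j-\rho a_{j-1}).
$$

Take $k$ independent stirring processes. In the $r$-th one, follow the labels that start in $A_r$. Call the resulting $n$ trajectories $Y^1_t,\dots,Y^n_t$. By (2.2) and independence, for every $\eta$,
$$
\prod_{r=1}^kS(t)f_{A_r}(\eta)=\mathbb E\prod_{i=1}^n\eta(Y^i_t).
$$
Integrate against $\nu$, exchange the two integrals, and apply (3.3) to the sites $Y^i_t$. This gives
$$
\Big|\,\nu\Big[\prod_{r=1}^kS(t)f_{A_r}\Big]-\rho^n\Big|\;\le\;K\sum_{i<j}\mathbb E\,\Phi(Y^i_t-Y^j_t).
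$$
By Lemma 3.1, each of the $n(n-1)/2$ expectations on the right is at most $2Mh(t)$. $\square$

**Proof of Theorem 2.1.** Write $f-\nu_\rho f=\sum_Ab_Af_A$ as a finite sum. Integrating against $\nu_\rho$ shows that $\sum_Ab_A\rho^{|A|}=0$. The function
$$
u_t:=S(t)f-\nu_\rho f=\sum_Ab_A\,S(t)f_A
$$
therefore satisfies
$$
\begin{aligned}
\nu[u_t]&=\sum_Ab_A\,\big(\nu[S(t)f_A]-\rho^{|A|}\big),\\
\nu[u_t^2]&=\sum_{A,B}b_Ab_B\,\big(\nu[S(t)f_A\cdot S(t)f_B]-\rho^{|A|+|B|}\big).
\end{aligned}
$$
Apply Theorem 2.2 with $k=1$ to the first line and with $k=2$ to the second. Together with Lemma 3.2 below, this gives a constant $c(f)\ge1$ such that
$$
|\nu[u_t]|\le c(f)\,(1+t)^{-d/2},\qquad \nu[u_t^2]\le c(f)\,(1+t)^{-d/2}.
$$
The first bound is (a). For $1\le q\le2$, Jensen's inequality gives $\nu[|u_t|^q]\le\nu[u_t^2]^{q/2}$, and (b) follows since $c(f)^{q/2}\le c(f)$. For $q\ge2$, the bound $|u_t|\le\|f-\nu_\rho f\|_\infty$ gives $\nu[|u_t|^q]\le\|f-\nu_\rho f\|_\infty^{q-2}\,\nu[u_t^2]$, and (c) follows. $\square$

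It remains to recall the standard bound on the return probability of one random walk.

**Lemma 3.2.** *There is a finite constant $C$, depending only on $p$ and $d$, such that $h(t)\le C(1+t)^{-d/2}$ for all $t\ge0$.*

*Proof.* If $p(w)>0$, then $|1-e^{i\theta\cdot w}|^2=2[1-\cos(\theta\cdot w)]\le2\psi(\theta)/p(w)$. By irreducibility, the $\ell$-th coordinate vector is a sum $w_1+\dots+w_m$ of such vectors. Thus, for $\theta\in[-\pi,\pi]^d$,
$$
\frac2\pi\,|\theta_\ell|\;\le\;|1-e^{i\theta_\ell}|\;\le\;\sum_{j=1}^m|1-e^{i\theta\cdot w_j}|\;\le\;\sqrt{\psi(\theta)}\,\sum_{j=1}^m\sqrt{2/p(w_j)} .
$$
Hence $\psi(\theta)\ge\gamma|\theta|^2$ on $[-\pi,\pi]^d$ for some $\gamma>0$. Comparison with a Gaussian integral gives $h(t)\le(8\pi\gamma t)^{-d/2}$ for $t>0$. Since also $h(t)\le1$, the lemma follows. $\square$
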